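\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Asymptotic cones of free groups contain\\ every separable abelian metric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\k{e}dra, Libman and Nie proved that the asymptotic cone of a non-abelian free group with its bi-invariant word metric has an element of order $2$. They conjectured that $\|g^3\|>\|g\|$ for all $g\ne1$. We prove that every separable group with a bi-invariant metric and an abelian subgroup of index at most $2$ is isometrically isomorphic to a subgroup of this cone. In particular, the cone has elements of every finite order and non-abelian finite subgroups. The conjecture is false: $\inf_{g\neq1}\|g^p\|/\|g\|=0$ for every $p\ge2$.
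\end{abstract}

\section{Introduction}

A \emph{seminorm} on a group $G$ is a function $\nu\colon G\to[0,\infty)$ with
\[
\nu(1)=0,\qquad \nu(g^{-1})=\nu(g)=\nu(hgh^{-1}),\qquad \nu(gh)\le\nu(g)+\nu(h).
\]
Thus all our seminorms are conjugation-invariant. The pseudometric $d(g,h)=\nu(g^{-1}h)$ is bi-invariant, so
\begin{equation}\label{eq:product}
d(g_1\cdots g_m,\;h_1\cdots h_m)\le\sum_j d(g_j,h_j).
\end{equation}

Let $F$ be a free group with a fixed basis. For $g\in F$, let $\|g\|$ be the least number of conjugates of basis elements and their inverses whose product is $g$. Fix a non-principal ultrafilter $\omega$ and a scaling sequence of positive numbers $\ell_n\to\infty$. The asymptotic cone $\Cone_\omega(F)$ is the group of sequences $(g_n)$ with $\|g_n\|/\ell_n$ bounded, modulo those with $\lim_\omega\|g_n\|/\ell_n=0$. This ultralimit defines a complete bi-invariant metric on it \cite{CZ,DK}.

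\paragraph{Previous results.}
Nie \cite{N} constructed elements of free groups for which $\|g^2\|/\|g\|$ is arbitrarily small. Using them, K\k{e}dra, Libman and Nie \cite[Theorem 1.1]{KLN} proved that $\Cone_\omega(F)$ has an element of order $2$ when $F$ is non-abelian and $\ell_n=n$. For commutator length the analogous statement follows from work of Kharlampovich and Myasnikov \cite{KM}. Polterovich and Shelukhin \cite[Corollary 8.1]{PS} used \cite{KLN} to find an element of order $2$ in the asymptotic cone of $\operatorname{Ham}(S^2)$.

To our knowledge, no finite subgroup of $\Cone_\omega(F)$ of order greater than $2$ was known. It is conjectured in \cite{KLN} that $\|g^3\|>\|g\|$ for all $g\neq1$, which would exclude elements of order $3$.

\paragraph{New results.}
Write $F_2$ and $F_\infty$ for the free groups of rank two and of countably infinite rank.

\begin{theorem}\label{thm:main}
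Let $F$ be a non-abelian free group. Let $\Gamma$ be a group with a bi-invariant metric. Suppose that $\Gamma$ is separable and has an abelian subgroup of index at most $2$. Then, for every non-principal ultrafilter $\omega$ and every scaling sequence, there is a homomorphism $\Gamma\to\Cone_\omega(F)$ which is an isometric embedding.
\end{theorem}

This follows from a statement without ultrafilters.

\begin{theorem}\label{thm:seq}
Let $\mu$ be a seminorm on a group $\Gamma$ with an abelian subgroup of index at most $2$. Let $q\colon F_\infty\to\Gamma$ be a homomorphism and let $\ell_n\to\infty$. Then there are homomorphisms $f_n\colon F_\infty\to F_2$ such that
\[
\lim_{n\to\infty}\frac{\|f_n(w)\|}{\ell_n}=\mu(q(w))\qquad\text{for all }w\in F_\infty .
\]
\end{theorem}

The case $\Gamma=\Z$ determines the possible large-scale behaviour of norms of powers.

\begin{corollary}\label{cor:powers}
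A function $\mu\colon\Z\to[0,\infty)$ has the form $\mu(k)=\lim_n\|g_n^k\|/n$ for a sequence $(g_n)$ in $F_2$ if and only if it is even, subadditive and vanishes at $0$. In particular, for every $p\ge2$ there are $g_n\in F_2$ with
\[
\|g_n^p\|=o(n),\qquad \|g_n^k\|=(1+o(1))\,n\quad\text{for every $k$ not divisible by $p$}.
\]
Hence the conjecture of \cite{KLN} is false, and for no $p\ge 2$ is there an inequality $\|g\|\le C\|g^p\|+C$.
\end{corollary}

\begin{corollary}\label{cor:subgroups}
For non-abelian $F$, the group $\Cone_\omega(F)$ has elements of every finite order. It contains all dihedral groups, the quaternion group, and an isometric copy of the additive group of every separable Banach space. If $F$ is countable, then an abelian group is isomorphic to a subgroup of $\Cone_\omega(F)$ if and only if its cardinality is at most $2^{\aleph_0}$.
\end{corollary}

\begin{corollary}\label{cor:other}
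Let $G$ be either $\operatorname{Ham}(S^2)$ with Hofer's metric, or a finitely generated group that maps onto $F_2$, with its bi-invariant word metric. Then every $\Gamma$ as in Theorem~\ref{thm:main} embeds in every asymptotic cone of $G$ by a bi-Lipschitz homomorphism.
\end{corollary}

\paragraph{The method.}
We do not use Nie's elements. Instead we study the class of all seminorms that are limits of rescaled norms of free groups. Within this class one can adjoin a letter commuting with a given polycyclic subgroup (Section~\ref{sec:approx}). This makes possible a twist which increases the norm of one element and preserves the norms of finitely many others (Section~\ref{sec:twist}). A compactness argument then finishes the proof (Section~\ref{sec:max}).

Here is the idea of the twist for cubes. Let $g=a_1a_2a_3$, where the $a_i$ commute and their powers contribute additively to the norm. Adjoin a letter $t$ of large norm which commutes with all $a_i^3a_j^{-3}$. The element
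\[
g'=g\,a_i^{-3}\cdot t a_i^3t^{-1}
\]
does not depend on $i$. Using $i=1,2,3$ in the three factors of $(g')^3$ shows that $(g')^3$ is no longer than $g^3$. No such saving is available for $g'$ itself.

The seminorm in Section~\ref{sec:free} is a Graev seminorm; see Slutsky \cite{S} for the general theory. Its description by chords extends the cancellation formula of \cite{BGKM,N}. Lemma~\ref{lem:average} borrows from work on edit distance the device of concatenating translates of a word so that a translation becomes a cheap shift; cheap shifts are used for example in \cite{KN,KR}. The same telescoping appears in the words $(xy)^n(yx)^{-n}$ of \cite{N}. Lemma~\ref{lem:ranktwo} is a variant of \cite[Lemma 4.1]{KLN}. We prove all these lemmas below.

\section{Seminorms on free products}\label{sec:free}

Let $\nu$ be a seminorm on a group $G$, let $R$ be a finite set, and let $\rho>0$. Denote by $\nu_\rho$ the largest seminorm on $G*F(R)$ which is at most $\nu$ on $G$ and at most $\rho$ on $R$. It exists, since the supremum of all such seminorms is one. If $G$ is free (possibly trivial), then
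\begin{equation}\label{eq:freecase}
(\rho\|\cdot\|)_\rho=\rho\|\cdot\|,
\end{equation}
because $\|\cdot\|$ is the largest seminorm that is at most $1$ on the basis.

A \emph{word} is a finite sequence of \emph{$G$-letters}, which are elements of $G$, and \emph{$R$-letters}, which are elements of $R^{\pm1}$. Write a word $w$ around the boundary of a disc. A \emph{diagram} for $w$ is a family of disjoint chords, each joining an occurrence of some $r\in R$ to an occurrence of $r^{-1}$. The chords cut the disc into regions. The \emph{label} of a region is the product, in cyclic order, of the $G$-letters on its boundary. It is defined up to conjugacy. The \emph{cost} of the diagram is
\[
\rho\cdot\#\{\text{unmatched $R$-letters}\}+\sum_{\text{regions}}\nu(\text{label}).
\]
Erasing a chord merges two regions and multiplies suitable conjugates of their labels. So \emph{erasing chords does not increase the sum over regions}.

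\begin{lemma}\label{lem:diagram}
For every word $w$, the number $\nu_\rho(w)$ is the least cost of a diagram for $w$.
\end{lemma}

\begin{proof}
Let $c(w)$ be the least cost. We first show $\nu_\rho(w)\le c(w)$. Take a diagram. Deleting an unmatched $R$-letter moves $w$ a distance at most $\rho$, so we may assume that all $R$-letters are matched. If there is no chord, then $w$ is the only label. Otherwise an innermost chord bounds a subword $r^{\pm1}yr^{\mp1}$, where $y$ is the label of a region. Deleting this subword moves $w$ a distance at most $\nu(y)$ and leaves a diagram with the remaining labels. The inequality follows by induction.

For the converse we show that $c$ is a well-defined seminorm on $G*F(R)$. Inserting the $G$-letter $1$ or multiplying adjacent $G$-letters does not change $c$. Suppose that $w'$ arises from $w$ by inserting two adjacent, mutually inverse $R$-letters $p,q$. Joining $p$ to $q$ shows $c(w')\le c(w)$. Conversely, a diagram for $w'$ gives a diagram for $w$ of no greater cost, as follows.
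\begin{itemize}
\item If $p$ is joined to $q$, remove both letters and their chord.
\item If at least one of $p,q$ is unmatched, remove both, and erase the chord at the other one if there is such a chord. The number of unmatched letters does not increase.
\item Otherwise $p$ and $q$ are joined to other letters $p'$ and $q'$. Remove $p,q$ and replace the two chords by a chord from $p'$ to $q'$. The region between the old chords keeps its label. The two regions on their other sides merge, and their labels are multiplied.
\end{itemize}
So $c$ is a function on $G*F(R)$. Reflecting diagrams shows $c(w^{-1})=c(w)$. Invariance under cyclic permutation gives invariance under conjugation. Placing two diagrams side by side merges one region of each and shows that $c$ is subadditive. Finally, $c\le\nu$ on $G$ and $c\le\rho$ on $R$. Hence $c\le\nu_\rho$.
\end{proof}

The lemma has two immediate consequences.
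\begin{itemize}
\item \emph{Naturality:} $(\nu\circ f)_\rho=\nu_\rho\circ(f*\mathrm{id})$ for every homomorphism $f\colon G'\to G$.
\item \emph{Continuity:} for fixed $w$, the number $\nu_\rho(w)$ is a continuous function of $\rho$ and of finitely many values of $\nu$.
\end{itemize}

For a list $\mathbf c=(c_1,\dots,c_N)$ of elements of $G$, with $N\ge1$, let $\theta_{\mathbf c}$ be the endomorphism of $G*F(R)$ which is the identity on $G$ and satisfies
\[
\theta_{\mathbf c}(r)=(c_1rc_1^{-1})\cdots(c_Nrc_N^{-1})\qquad(r\in R).
\]
If $C\le G$, a \emph{$C$-modification} of a word $w$ is a word obtained by replacing each $R$-letter $r^{\pm1}$ by $cr^{\pm1}c^{-1}$, where $c\in C$ may depend on the occurrence.

\begin{lemma}\label{lem:konig}
Let $\mathbf c$ be a list of $N$ elements of a subgroup $C\le G$. Every word $w$ has a $C$-modification $w'$ such that
\[
\nu_\rho(w')\le\nu_{\rho/N}(\theta_{\mathbf c}(w))\le\nu_\rho(w).
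\]
\end{lemma}

\begin{proof}
The second inequality follows from the maximality of $\nu_\rho$.

Let $m$ be the number of $R$-letters of $w$. In the unreduced word $\theta_{\mathbf c}(w)$, each of them becomes a block containing $N$ equal $R$-letters. Take a diagram for this word of least cost for the weight $\rho/N$, and let $h$ be its number of chords.

Form the multigraph whose vertices are the blocks and whose edges are the chords. It is bipartite, since every chord joins a positive letter to a negative one, and all degrees are at most $N$. By K\"onig's edge-colouring theorem \cite{K}, the edges of such a multigraph can be partitioned into $N$ matchings. One of them has at least $h/N$ edges. Erase all chords outside this matching.

In each block delete all $R$-letters but one, keeping the endpoint of a chord if there is one. After cancelling the resulting subwords $c_ic_i^{-1}$, we obtain a diagram for a $C$-modification $w'$ of $w$. The sum over regions has not increased. There are at most $m-2h/N$ unmatched letters, and at weight $\rho$ they cost at most $(\rho/N)(Nm-2h)$. This is the cost of the unmatched letters in the original diagram.
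\end{proof}

Let $\delta_N$ be the endomorphism $r\mapsto r^N$ $(r\in R)$. Taking $C=1$ gives
\begin{equation}\label{eq:dilation}
\nu_{\rho/N}\circ\delta_N=\nu_\rho,\qquad\text{and in particular}\qquad \|\delta_N(w)\|=N\|w\|\ \text{ on }F(R).
\end{equation}
The last identity is known; see \cite{KL,PS}.

\begin{lemma}\label{lem:average}
Let $C\le G$ be polycyclic, let $X\subseteq C$ be finite, and let $\varepsilon>0$. There is a list $\mathbf c$ of elements of $C$, of some length $N$, such that
\[
\nu_\lambda\bigl([x,\theta_{\mathbf c}(r)]\bigr)\le\varepsilon N\lambda\qquad\text{for all }x\in X,\ r\in R,\ \lambda>0.
\]
\end{lemma}

\begin{proof}
Let $d$ be the pseudometric of $\nu_\lambda$ and write $T=\theta_{\mathbf c}(r)$. We must bound $d(xTx^{-1},T)$. The list we construct will not depend on $r$ or $\lambda$.

We use induction on the length of a polycyclic series. For the trivial group take $\mathbf c=(1)$. Otherwise write $C=\langle C_0,c\rangle$, where $C_0$ is normal and has a shorter series. The function $x\mapsto d(xTx^{-1},T)$ is subadditive and invariant under inversion. After decreasing $\varepsilon$, it therefore suffices to treat $X=X_0\cup\{c\}$ with $X_0\subseteq C_0$ finite.

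Choose an integer $L\ge2/\varepsilon$. Apply the inductive hypothesis to $\{c^{-j}xc^j: x\in X_0,\ 0\le j<L\}$. It gives a list of length $N_0$, with associated element $T_0$. Then
\[
T=\prod_{j=0}^{L-1}c^jT_0c^{-j}
\]
is associated with a list of length $N=LN_0$. For $x\in X_0$, inequality \eqref{eq:product} gives $d(xTx^{-1},T)\le L\varepsilon N_0\lambda$. The element $cTc^{-1}$ arises from $T$ by deleting the first factor and appending one factor. Hence $d(cTc^{-1},T)\le2N_0\lambda\le\varepsilon N\lambda$.
\end{proof}

\section{Approximable seminorms}\label{sec:approx}

\begin{definition}
A seminorm on a finitely generated free group $P$ is \emph{basic} if it has the form $w\mapsto\lambda\|\varphi(w)\|$, where $\lambda>0$ and $\varphi$ is a homomorphism from $P$ to a free group with a given finite basis. A seminorm $\nu$ on a group $G$ is \emph{approximable} if, for every homomorphism $q\colon P\to G$ from a finitely generated free group, $\nu\circ q$ is a pointwise limit of basic seminorms.
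\end{definition}

The following facts are immediate. The approximable seminorms on $G$ form a closed set in the topology of pointwise convergence. Positive multiples and pullbacks of approximable seminorms are approximable. A seminorm is approximable if its restrictions to all finitely generated subgroups are. It is also approximable if its pullback under some surjective homomorphism is, because homomorphisms from free groups lift.

\begin{lemma}\label{lem:freeprod}
If $\nu$ is approximable, then so is $\nu_\rho$.
\end{lemma}

\begin{proof}
Every homomorphism from a finitely generated free group to $G*F(R)$ factors through some $q*\mathrm{id}\colon P*F(R)\to G*F(R)$, with $P$ free of finite rank. By naturality and continuity we may therefore assume that $G$ is free of finite rank and $\nu=\lambda\|\cdot\|$. By continuity we may also assume $\lambda=a\eta$ and $\rho=b\eta$ with positive integers $a,b$. By naturality, \eqref{eq:freecase} and \eqref{eq:dilation}, we then have $\nu_\rho(w)=\eta\|\varphi(w)\|$, where $\varphi$ raises the basis elements of $G$ to the power $a$ and the elements of $R$ to the power $b$.
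\end{proof}

\begin{proposition}\label{prop:central}
Let $\nu$ be an approximable seminorm on $G$, let $C\le G$ be polycyclic, and let $\rho>0$. Put
\[
\widehat G=\langle G,R\mid [c,r]=1\ \text{ for }c\in C,\ r\in R\rangle,
\]
and let $\pi\colon\widehat G\to G$ and $\pi'\colon\widehat G\to F(R)$ be the retractions that kill $R$ and $G$, respectively. There is an approximable seminorm $\xi$ on $\widehat G$ with the following properties.
\begin{enumerate}
\item[(a)] For every word $w$ we have $\nu(\pi(w))+\rho\|\pi'(w)\|\le\xi(w)\le\nu_\rho(w)$. In particular, $\xi=\nu$ on $G$.
\item[(b)] Suppose that $R=\{t\}$ and $w=g_0t^{\pm1}g_1\cdots t^{\pm1}g_m$, with $m\ge2$ and $g_j\in G$. Then
\[
\xi(w)\ge\min\bigl\{\rho,\ \inf\,(\nu(y)+\nu(y'))\bigr\}.
\]
The infimum is over all $y,y'\in G$ such that $y\in Cg_jC$ for some $0<j<m$ and $yy'$ is conjugate in $G$ to $\pi(w)$.
\end{enumerate}
\end{proposition}

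\begin{proof}
Let $X$ be a finite generating set of $C$. For $k=1,2,\dots$, apply Lemma~\ref{lem:average} with $\varepsilon=1/k$ to get a list $\mathbf c_k$ of length $N_k$. The seminorms $\xi_k=\nu_{\rho/N_k}\circ\theta_{\mathbf c_k}$ on $G*F(R)$ are approximable by Lemma~\ref{lem:freeprod}. They are bounded by $\nu_\rho$, so they have a cluster point $\xi$, which is approximable.

For $x\in X$ and $r\in R$ we have $\xi_k([x,r])\le\rho/k$. The zero set of a seminorm is a normal subgroup, so $\xi$ descends to $\widehat G$. By Lemma~\ref{lem:konig},
\[
\inf_{w'}\nu_\rho(w')\le\xi(w)\le\nu_\rho(w),
\]
where $w'$ ranges over the $C$-modifications of $w$. Note that $\pi(w')=\pi(w)$ and $\pi'(w')=\pi'(w)$. Maximality gives $\nu_\rho\ge\nu\circ\pi+\rho\|\pi'(\cdot)\|$, which proves (a).

For (b), consider a diagram of cost less than $\rho$ for some $w'$. All letters $t^{\pm1}$ are matched. So some chord joins the $j$th and $(j+1)$st of them, where $0<j<m$. Erase all other chords. Two regions remain, with labels $y\in Cg_jC$ and $y'$, where $yy'$ is conjugate to $\pi(w)$. The original cost was at least $\nu(y)+\nu(y')$.
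\end{proof}

\begin{corollary}\label{cor:sum}
Let $\nu$ and $\eta$ be approximable seminorms on groups $G$ and $H$, with $G$ polycyclic. Then $(g,h)\mapsto\nu(g)+\eta(h)$ is approximable on $G\times H$. In particular, the approximable seminorms on a polycyclic group form a convex cone.
\end{corollary}

\begin{proof}
By taking pullbacks and limits we reduce to $H=F(R)$ and $\eta=\rho\|\cdot\|$. This case is Proposition~\ref{prop:central}(a) with $C=G$, since then $\widehat G=G\times F(R)$. For the last assertion, restrict to the diagonal of $G\times G$.
\end{proof}

\section{Increasing the norm of one element}\label{sec:twist}

Let $\nu$ be a seminorm on a group $E$. Call $x\neq1$ \emph{$\nu$-indecomposable} if there is $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\nu(y)+\nu(y')\ge\nu(x)+\kappa\qquad\text{whenever $x=yy'$ and $y,y'\ne1$}.
\end{equation}
This property passes to the conjugates of $x^{\pm1}$, with the same $\kappa$.

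Let $D$ be the infinite dihedral group, consisting of the maps $l\mapsto\pm l+k$ of $\Z$. Call $x\in E$ \emph{visible} if there is a homomorphism $\alpha\colon E\to D$ such that $\ker\alpha$ is abelian, $\alpha(E)$ contains all translations, and $\alpha(x)$ is a non-trivial translation. For example, every non-zero element of $\Z^d$ is visible, by means of a coordinate function.

\begin{proposition}\label{prop:increase}
Let $\nu$ be an approximable seminorm on a polycyclic group $E$. Let $x\in E$ be visible and $\nu$-indecomposable. Let $S\subseteq E$ be a finite set containing no conjugate of $x^{\pm1}$. Then there is an approximable seminorm $\nu'$ on $E$ such that
\[
\nu'\ge\nu,\qquad \nu'=\nu\ \text{ on }S,\qquad \nu'(x)>\nu(x).
\]
\end{proposition}

\begin{proof}
Take $\alpha$ as in the definition of visibility and put $K=\ker\alpha$. Let $E^+$ be the preimage of the group of translations, and let $\chi\colon E^+\to\Z$ be the resulting surjection. For $s\in E^+$, the number $\chi(p^{-1}sp)$ equals $\chi(s)$ if $p\in E^+$, and $-\chi(s)$ otherwise.

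Replacing elements by their inverses, we may assume that $k:=\chi(x)>0$ and that $\chi\ge0$ on $S\cap E^+$. We may also add $x^2$ to $S$, since $\chi(x^2)\ne\pm k$. Then
\[
S^+=\{s\in S\cap E^+:\chi(s)>0\}
\]
is non-empty.

\medskip\noindent\emph{Step 1: a twist.}
Let $\widetilde E=\langle E,z\mid[z,a]=1\text{ for }a\in K\rangle$. We define a homomorphism $\psi\colon E\to\widetilde E$. Only Case I is needed for abelian groups.

\emph{Case I: $E=E^+$.} Choose $e$ with $\chi(e)=1$. Then $E=K\rtimes\langle e\rangle$. Let $\psi$ be the identity on $K$, and let $\psi(e)=ez$.

\emph{Case II: $\alpha(E)=D$.} Choose $\sigma,\tau\notin E^+$ such that $e=\sigma\tau$ has $\chi(e)=1$. Then $D=\langle\alpha(\sigma)\rangle*\langle\alpha(\tau)\rangle$, so $E=E_1*_KE_2$ with $E_1=K\langle\sigma\rangle$ and $E_2=K\langle\tau\rangle$. Let $\psi$ be the identity on $E_1$, and let $\psi(h)=z^{-1}hz$ for $h\in E_2$. Thus $\psi(e)=\sigma z^{-1}\tau z$.

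In both cases, setting $z=1$ turns $\psi$ into the identity. If $s\in S\setminus S^+$, then either $s\in K$, or we are in Case II and $s$ is conjugate into $E_1$ or $E_2$. Hence
\begin{equation}\label{eq:elliptic}
\psi(s)\text{ is conjugate to }s\text{ in }\widetilde E\qquad\text{for }s\in S\setminus S^+.
\end{equation}

If $s\in S^+$, write $s=ae^{\chi(s)}$ with $a\in K$. Expanding $a\psi(e)^{\chi(s)}$ gives
\begin{equation}\label{eq:expand}
\psi(s)=h_1z^{\epsilon_1}\cdots h_mz^{\epsilon_m},\qquad h_j\in E,\quad\epsilon_j=\pm1,\quad h_1\cdots h_m=s.
\end{equation}
Here $m=m(s)$ equals $\chi(s)$ in Case I and $2\chi(s)$ in Case II. The prefix $p_j=h_1\cdots h_j$ lies in $E^+$ exactly when $\epsilon_j=1$. Put
\[
J=\{(s,j):s\in S^+,\ 1\le j\le m(s)\},\qquad u_{(s,j)}=p_j^{-1}s^{\epsilon_j}p_j .
\]
For every $i\in J$ we have $\chi(u_i)>0$, and $u_i$ is not conjugate to $x^{\pm1}$.

\medskip\noindent\emph{Step 2: one copy of $E$ for each occurrence of $z$, and one more.}
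Let $I=\{0\}\sqcup J$ and $n=|I|$. Let $\Delta\colon E\to E^I$ be the diagonal embedding. Put
\[
B=(E^+)^I\,\Delta(E)\le E^I,\qquad\beta(b)=\frac1n\sum_{i\in I}\nu(b_i).
\]
The seminorm $\beta$ on $B$ is approximable by Corollary~\ref{cor:sum}, and $\beta\circ\Delta=\nu$.

For $i\in J$, let $v_i\in B$ have $i$th coordinate $u_i$ and all other coordinates $1$. Let $M\le(E^+)^I$ be generated by $\Delta(K)$ and the $v_i$. By inspection of the generators, every $y\in M$ has $y_0\in K$, and
\[
\deg_i(y)=\chi(y_i)/\chi(u_i)\qquad(i\in J)
\]
defines a homomorphism $\deg_i\colon M\to\Z$. Let $C$ be the kernel of $\sum_{i\in J}\deg_i$. It is polycyclic, being a subgroup of $E^I$. It is normal in $M$, and it contains $\Delta(K)$ and all $v_iv_{i'}^{-1}$.

We shall need the following fact:
\begin{equation}\label{eq:conj}
\text{if $y\in M$, $y_0=1$ and $\deg_i(y)=1$, then $y_i$ is conjugate to $u_i$.}
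\end{equation}
To prove it, write $u=u_i$. Since $K$ is abelian, $a\mapsto aua^{-1}u^{-1}$ is an endomorphism of $K$, and it commutes with conjugation by $u$. So its image $Q$ is normal in $K\langle u\rangle$, and $K\langle u\rangle/Q$ is abelian. The homomorphisms $M\to K\langle u\rangle/Q$ given by $y\mapsto y_i$ and $y\mapsto y_0u^{\deg_i(y)}$ agree on the generators of $M$, so they are equal. Under the hypotheses of \eqref{eq:conj} we get $y_i\in Qu=\{aua^{-1}:a\in K\}$, as required.

\medskip\noindent\emph{Step 3: definition of $\nu'$.}
Apply Proposition~\ref{prop:central} to $(B,\beta)$ and $C$, with $R=\{t\}$ and $\rho=\nu(x)+1$. We obtain a seminorm $\xi$ on $\widehat B$. Let $v$ be one of the $v_i$. Since $t$ commutes with every $v_iv^{-1}$,
\begin{equation}\label{eq:zeta}
\zeta:=v^{-1}tvt^{-1}=v_i^{-1}\cdot tv_it^{-1}\qquad\text{for all }i\in J.
\end{equation}
Both $t$ and $v^{-1}tv$ centralise $C=v^{-1}Cv$. Hence $\zeta$ centralises $\Delta(K)$, and $\Delta$ extends to a homomorphism $\widetilde E\to\widehat B$ with $z\mapsto\zeta$. Let $\Psi\colon E\to\widehat B$ be its composition with $\psi$, and put
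\[
\nu'=\xi\circ\Psi .
\]
This seminorm is approximable. Since $\pi\circ\Psi=\Delta$, Proposition~\ref{prop:central}(a) gives $\nu'\ge\nu$.

\medskip\noindent\emph{Step 4: $\nu'\le\nu$ on $S$.}
For $s\in S\setminus S^+$ this follows from \eqref{eq:elliptic}. Let $s\in S^+$ and use the notation of \eqref{eq:expand}. By \eqref{eq:zeta}, the $\xi$-distance between $\zeta^{\epsilon_j}$ and $v_{(s,j)}^{-\epsilon_j}$ is $\beta(v_{(s,j)})=\nu(s)/n$. By \eqref{eq:product}, the element $\Psi(s)$ is within distance $m\nu(s)/n$ of
\[
b=\Delta(h_1)\,v_{(s,1)}^{-\epsilon_1}\cdots\Delta(h_m)\,v_{(s,m)}^{-\epsilon_m}\in B.
\]
The coordinate of $b$ with index $(s,j)$ is $p_j\cdot p_j^{-1}s^{-1}p_j\cdot p_j^{-1}s=1$. The other $n-m$ coordinates are equal to $s$. Therefore
\[
\nu'(s)\le\frac mn\,\nu(s)+\frac{n-m}n\,\nu(s)=\nu(s).
\]

\medskip\noindent\emph{Step 5: $\nu'(x)>\nu(x)$.}
Write $x=ae^k$ with $a\in K$. Then $\Psi(x)=\Delta(a)\Psi(e)^k$, where
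\[
\Psi(e)=\begin{cases}
\bigl(\Delta(e)v^{-1}\bigr)\;t\;v\;t^{-1}&\text{in Case I},\\[2pt]
\Delta(\sigma)\;t\;v^{-1}\;t^{-1}\;\bigl(v\Delta(\tau)v^{-1}\bigr)\;t\;v\;t^{-1}&\text{in Case II}.
\end{cases}
\]
In this word for $\Psi(x)$, an element $g\in B$ lying between two consecutive letters $t^{\pm1}$ is of one of three types:
\begin{enumerate}
\item[(i)] $g=v^{\pm1}$;
\item[(ii)] $g=\Delta(e)v^{-1}$, which occurs only in Case I with $k\ge2$;
\item[(iii)] $g=\Delta(\sigma)$ or $g=v\Delta(\tau)v^{-1}$, in Case II.
\end{enumerate}
Let $y\in CgC$ and $y'\in B$ be such that $X=yy'$ is conjugate to $\Delta(x)$ in $B$. Every coordinate $X_i$ is conjugate to $x$. By the definition of $B$, there is a sign $\epsilon$, independent of $i$, with $\chi(X_i)=\epsilon k$.

We claim that $y_i\notin\{1,X_i\}$ for some $i\in I$. Suppose not. Then $y_0\in E^+$ and $\chi(y_0)\in\{0,\epsilon k\}$. On the other hand $\alpha(y_0)=\alpha(g_0)$, because elements of $C$ have their $0$th coordinate in $K$. Type (iii) is impossible, since there $g_0\notin E^+$. Type (ii) is impossible, since there $\chi(g_0)=1$ and $k\ge2$.

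So $g=v^{\pm1}$. Then $y\in M$ and $\sum_{i\in J}\deg_i(y)=\pm1$. As $y_0\in K$ and $X_0\notin K$, we have $y_0=1$. Each integer $\deg_i(y)$ is zero or has sign $\epsilon$, because $\chi(y_i)\in\{0,\epsilon k\}$ and $\chi(u_i)>0$. Hence exactly one of them is non-zero, and it equals $\epsilon$. For this $i$ we have $y_i=X_i$. Applying \eqref{eq:conj} to $y^\epsilon$ shows that $X_i^\epsilon$ is conjugate to $u_i$. But $u_i$ is not conjugate to $x^{\pm1}$. This contradiction proves the claim.

Use \eqref{eq:gap} in a coordinate given by the claim, and the triangle inequality in the others. This gives $\beta(y)+\beta(y')\ge\nu(x)+\kappa/n$. By Proposition~\ref{prop:central}(b),
\[
\nu'(x)\ge\nu(x)+\min\{1,\kappa/n\}.\qedhere
\]
\end{proof}

\section{Realising every seminorm}\label{sec:max}

\begin{proposition}\label{prop:max}
Let $E$ be a polycyclic group in which every non-trivial element is visible. Suppose that $E$ has an approximable seminorm $\nu^0$ with $\nu^0\ge1$ on $E\setminus\{1\}$. Then every seminorm on $E$ is approximable.
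\end{proposition}

\begin{proof}
Any seminorm $\mu$ is the limit of $\mu+\varepsilon\nu^0$ as $\varepsilon\to0$. So it suffices to treat a seminorm $\mu$ with $\mu\ge\varepsilon\nu^0$ for some $\varepsilon>0$. Let $S$ be an arbitrary finite generating set of $E$. We find an approximable seminorm equal to $\mu$ on $S$. Letting $S$ exhaust $E$ then proves the proposition.

Let $\mathcal P$ be the set of approximable seminorms $\nu$ such that $\nu\ge\varepsilon\nu^0$ on $E$ and $\nu\le\mu$ on $S$. It contains $\varepsilon\nu^0$ and is closed. Its members are bounded by a fixed multiple of the word length $|\cdot|_S$, so $\mathcal P$ is compact. Choose numbers $\lambda_g>0$ with $\sum_{g\in E}\lambda_g|g|_S<\infty$. The function $\nu\mapsto\sum_g\lambda_g\nu(g)$ is continuous on $\mathcal P$. Let $\nu$ be a point where it attains its maximum.

First, every $\nu$-indecomposable element $x$ satisfies $\mu(x)\le\nu(x)$. Otherwise the set $S_0=\{s\in S:\nu(s)=\mu(s)\}$ contains no conjugate of $x^{\pm1}$. Let $\nu'$ be given by Proposition~\ref{prop:increase} for $x$ and $S_0$. For $0<\theta<1$, the seminorm $(1-\theta)\nu+\theta\nu'$ is approximable by Corollary~\ref{cor:sum}. It is at least $\nu$ everywhere and larger than $\nu$ at $x$. It equals $\mu$ on $S_0$, and for small $\theta$ it is less than $\mu$ on $S\setminus S_0$. This contradicts the choice of $\nu$.

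Next we prove by induction on $m\ge1$ that $\mu(x)\le\nu(x)$ whenever $\nu(x)<m\varepsilon$. For $m=1$ the only such element is $x=1$. Assume the assertion for $m$, and let $x\ne1$ satisfy $\nu(x)<(m+1)\varepsilon$. We may assume that $x$ is not $\nu$-indecomposable. Then for every sufficiently small $\kappa>0$ we can write $x=yy'$, with $y,y'\ne1$ and
\[
\nu(y)+\nu(y')<\nu(x)+\kappa<(m+1)\varepsilon .
\]
Both summands are at least $\varepsilon$, so both are less than $m\varepsilon$. Hence $\mu(x)\le\mu(y)+\mu(y')<\nu(x)+\kappa$. Letting $\kappa\to0$ completes the induction.

Thus $\mu\le\nu$ on $E$, and so $\nu=\mu$ on $S$.
\end{proof}

\begin{theorem}\label{thm:approx}
If a group has an abelian subgroup of index at most $2$, then every seminorm on it is approximable.
\end{theorem}

\begin{proof}
The hypothesis passes to subgroups, so it suffices to consider a finitely generated group $\Gamma$.

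On $\Z^d$ every non-zero element is visible, and the $\ell^1$-norm is approximable by Corollary~\ref{cor:sum}. By Proposition~\ref{prop:max}, all seminorms on $\Z^d$ are approximable. Hence so are all seminorms on its quotients. This settles the abelian case.

Now let $A$ be an abelian subgroup of index $2$ in $\Gamma$. Choose generators $x_1,\dots,x_d$ of $A$ and an element $g\notin A$. Put
\[
E=(\Z^d\times\Z^d)\rtimes\langle\gamma\rangle,
\]
where $\gamma$ has infinite order and exchanges the two factors. Send the bases of the two factors to the $x_i$ and to the $gx_ig^{-1}$, and send $\gamma$ to $g$. Since $g^2$ centralises $A$, this defines a surjection $E\to\Gamma$. It remains to check the hypotheses of Proposition~\ref{prop:max} for $E$.

Define $2d+1$ homomorphisms $E\to D$ by sending $(a,b)\gamma^m$ to the maps
\[
l\mapsto l+m,\qquad l\mapsto l+m+2(a_i+b_i),\qquad l\mapsto(-1)^ml+a_i-b_i\qquad(1\le i\le d).
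\]
Each image contains all translations. Each kernel lies in the subgroup where $m$ is even, which is abelian. If $m\neq0$, the first map is a non-trivial translation. If $m=0$ and $(a,b)\ne(0,0)$, then some $a_i+b_i$ or $a_i-b_i$ is non-zero, so one of the other maps is a non-trivial translation. Thus every non-trivial element of $E$ is visible.

Let $\eta$ be the seminorm on $\Z/2=\langle\sigma\rangle$ with $\eta(\sigma)=1$. It is approximable by the abelian case. By Lemma~\ref{lem:freeprod}, the seminorm $\eta_1$ on $\Z/2*\langle r\rangle$ is approximable. By maximality, it dominates the seminorm that equals $1$ on every non-trivial element. Restrict it to $\langle\sigma,r\sigma r^{-1}\rangle\cong D$, and let $\nu^0$ be the sum of its pullbacks under the $2d+1$ homomorphisms. Then $\nu^0$ is approximable by Corollary~\ref{cor:sum}, and $\nu^0\ge1$ on $E\setminus\{1\}$.
\end{proof}

\section{Passing to rank two and to the cone}

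\begin{lemma}\label{lem:ranktwo}
For $m\ge1$, define $\Phi_m\colon F(r_1,\dots,r_d)\to F_2=F(a,b)$ by $\Phi_m(r_i)=b^{im}ab^{-im}$. If $\|w\|<m$, then $\|\Phi_m(w)\|=\|w\|$.
\end{lemma}

\begin{proof}
Clearly $\|\Phi_m(w)\|\le\|w\|<m$. Apply Lemma~\ref{lem:diagram} to the unreduced word $\Phi_m(w)$, with $G=\langle b\rangle$, $\nu=\|\cdot\|$, $R=\{a\}$ and $\rho=1$. Take a diagram of least cost. All labels are powers of $b^m$ and the cost is less than $m$, so all labels are trivial. Hence the exponent sum of $b$ between the ends of any chord is zero.

Between an $a$-letter coming from $r_i^{\pm1}$ and a later one coming from $r_j^{\mp1}$, this exponent sum is $(j-i)m$. So $i=j$ for every chord. The chords therefore form a diagram for $w$ of the same cost, and $\|w\|\le\|\Phi_m(w)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Enumerate $F_\infty=\{w_1,w_2,\dots\}$ and fix $k$. The elements $w_1,\dots,w_k$ lie in a finitely generated free factor, onto which $F_\infty$ retracts. By Theorem~\ref{thm:approx}, there are $\lambda>0$, a finite set $R$ and a homomorphism $\varphi\colon F_\infty\to F(R)$ such that
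\[
\bigl|\lambda\|\varphi(w_i)\|-\mu(q(w_i))\bigr|<1/k\qquad(i\le k).
\]
Given $\ell>0$, put $N=\lceil\lambda\ell\rceil$ and $f=\Phi_m\circ\delta_N\circ\varphi$, with $m$ sufficiently large. By \eqref{eq:dilation} and Lemma~\ref{lem:ranktwo}, $\|f(w_i)\|=N\|\varphi(w_i)\|$ for $i\le k$. Since $N/\ell\to\lambda$ as $\ell\to\infty$, there is a number $L_k$ such that, for each $\ell\ge L_k$, some homomorphism $f\colon F_\infty\to F_2$ satisfies
\[
\bigl|\|f(w_i)\|/\ell-\mu(q(w_i))\bigr|<1/k\qquad(i\le k).
\]
For large $n$, let $k(n)$ be the largest $k\le n$ with $L_k\le\ell_n$. Then $k(n)\to\infty$. Let $f_n$ be a homomorphism as above for $k=k(n)$ and $\ell=\ell_n$. The finitely many remaining $f_n$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The subgroup of $F$ generated by two basis elements is an isometric copy of $F_2$, since the inclusion and the retraction onto it are both $1$-Lipschitz. So we may take $F=F_2$.

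Let $\mu$ be the distance to the identity in $\Gamma$. Choose a homomorphism $q\colon F_\infty\to\Gamma$ with dense image, and take $f_n$ from Theorem~\ref{thm:seq}. The homomorphism $w\mapsto[f_n(w)]$ sends $w$ to an element of $\Cone_\omega(F_2)$ of norm $\mu(q(w))$. It therefore induces an isometric homomorphism on $q(F_\infty)$. The cone is complete, and multiplication is continuous by \eqref{eq:product}. So this map extends to an isometric homomorphism on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
The conditions say that $\mu$ is a seminorm on $\Z$, and they are clearly necessary. For sufficiency, apply Theorem~\ref{thm:seq} with $\ell_n=n$ and $q$ onto, and put $g_n=f_n(w)$, where $q(w)$ is the generator $1$ of $\Z$. For the particular case, let $\mu$ be $0$ on $p\Z$ and $1$ elsewhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
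Only the last assertion needs an argument. The cone of a countable group has cardinality at most $2^{\aleph_0}$. Conversely, the compact metrisable abelian group $(\mathbb R/\Z)^{\mathbb N}$ embeds in the cone by Theorem~\ref{thm:main}. It is divisible, and its torsion-free rank and all its $p$-ranks equal $2^{\aleph_0}$. By the structure theorem for divisible groups, it contains the divisible hull of every abelian group of cardinality at most $2^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
A homomorphism $F_2\to G$ which is a bi-Lipschitz embedding induces such an embedding of asymptotic cones. By Theorem~\ref{thm:main} it suffices to find one. For $\operatorname{Ham}(S^2)$, its existence is \cite[Theorem 1.5]{PS}. In the other case take a homomorphic section of a surjection $G\to F_2$. It is a bi-Lipschitz embedding, because all homomorphisms between finitely generated groups are Lipschitz for the bi-invariant word metrics.
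\end{proof}

\paragraph{What remains open.}
The proof uses compactness, so it gives no rate for the term $o(n)$ in Corollary~\ref{cor:powers}. We do not know whether every finite group, for instance $A_5$, embeds in $\Cone_\omega(F)$. The argument does not decide whether commutator length can decrease under taking cubes.

\end{document}
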